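\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Convexity and unimodality for free convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
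\maketitle

\begin{abstract}
We prove that free convolution preserves the class of distributions whose Cauchy transform maps the complement of an interval conformally onto a convex domain. This is a free version of the P\'olya--Schoenberg convolution property. It gives a free convolution semigroup of unimodal distributions which need be neither symmetric nor infinitely divisible. The proof rests on a concavity theorem for Green functions of convex domains in $\R^4$. We also prove a free Pr\'ekopa theorem: equilibrium measures of convex potentials are closed under free convolution, with sharp convexity constants. Finally, free Brownian motion is unimodal for all large time if and only if it has monotone tails at some time.
\end{abstract}

\tableofcontents

\section{Introduction}

A probability measure on $\R$ is \emph{unimodal} if its distribution function is convex to the left of some point and concave to the right of it. Classical convolution does not preserve unimodality, but three well-known classes of unimodal distributions are closed under it: the symmetric unimodal ones, the selfdecomposable ones \cite{Yam}, and the log-concave ones \cite{Ibr,Pre}. Only the third class requires neither symmetry nor infinite divisibility.

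For the free convolution $\boxplus$, Hasebe and Thorbj\o rnsen \cite{HT} established the analogue of the second statement, and Hasebe and Ueda \cite{HU} conjectured the analogue of the first. The obvious analogues of the third are false. By Ibragimov's theorem, classical convolution with a log-concave law preserves unimodality, whereas no non-degenerate law with finite variance has this property for $\boxplus$ \cite{HU}. Log-concavity of the density is not preserved either (Example \ref{ex:exp}). This suggests the following question.

\begin{problem}
Which notions of convexity are preserved by free convolution? Does one of them imply unimodality?
\end{problem}

Our first answer uses the Cauchy transform $G_\mu(z)=\int(z-x)^{-1}\,d\mu(x)$. We call $\mu$ \emph{conformally convex} if there is a compact interval $I\supset\supp\mu$ such that $G_\mu$ is injective on $\hC\setminus I$ and
\[
\Omega_\mu:=G_\mu(\hC\setminus I)
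\]
is convex. Every convex domain which contains $0$ and is symmetric about $\R$ occurs as some $\Omega_\mu$. The class contains the semicircle and uniform distributions, the atomless Marchenko--Pastur distributions, and a family of non-symmetric beta distributions.

\begin{theorem}\label{main1}
If $\mu_1,\dots,\mu_n$ are conformally convex, then so is $\mu_1\boxplus\dots\boxplus\mu_n$. In particular, this free convolution is unimodal.
\end{theorem}

This is the main result, proved as Theorem \ref{thm:closure} and Proposition \ref{prop:unimodal}. Its classical counterpart is the P\'olya--Schoenberg conjecture, proved by Ruscheweyh and Sheil-Small \cite{RS}, that the Hadamard convolution of two convex conformal maps is convex. Every compactly supported law enters the class along free Brownian motion and along the free central limit theorem (Proposition \ref{prop:enter}).

The unimodality theorems in \cite{HS,HT,HU} concern freely infinitely divisible laws, or convolutions with such a law. For two general factors, the results on the global shape that we know of concern the support \cite{BES,BBH}. Franz, Hasebe and Schlei\ss inger \cite{FHS} described unimodality and monotone selfdecomposability through the geometry of $G_\mu(\C^+)$, and our class is defined in that spirit.

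The second answer concerns potentials. A log-concave law is the Gibbs measure of a convex function $V$. Its free counterpart is the equilibrium measure $\mu_V$, which is the limiting spectral distribution of the matrix model $e^{-N\Tr V(X)}dX$. For $t\in(0,\infty]$, let $\cL_t$ be the set of all $\mu_V$ such that $V(x)-x^2/(2t)$ is convex. The value $V=+\infty$ is allowed.

\begin{theorem}\label{main2}
Let $s,t\in(0,\infty]$. If $\mu\in\cL_s$ and $\nu\in\cL_t$, then $\mu\boxplus\nu\in\cL_{s+t}$.
\end{theorem}

Semicircle distributions show that $s+t$ is optimal. The closest earlier result is due to Jekel \cite{Jek}. He showed that a class of uniformly convex and semi-concave matrix models, whose potentials may involve products of traces, is closed under convolution. Like him, we apply the classical Pr\'ekopa theorem to matrices. The additional point in Section \ref{sec:potential} is that the limit is governed by a convex function of one real variable. No smoothness or uniform convexity is needed.

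Lastly, we return to the leading question of \cite{HU}: for which initial distributions does free Brownian motion become unimodal? Let $S(0,t)$ be the centered semicircle distribution of variance $t$, with $S(0,0)=\delta_0$. We say that a law has \emph{monotone tails} if, for some $L>0$, it has a non-decreasing density on $(-\infty,-L)$ and a non-increasing density on $(L,\infty)$.

\begin{theorem}\label{main3}
Let $\mu$ be a probability measure on $\R$. Then $\mu\boxplus S(0,t)$ is unimodal for all sufficiently large $t$ if and only if $\mu\boxplus S(0,s)$ has monotone tails for some $s\ge0$.
\end{theorem}

The case $s=0$ covers the compactly supported laws treated in \cite{HU}, and also every unimodal initial law. The proof is in Section \ref{sec:large}.

\section{Preliminaries}

\subsection{Free convolution and subordination}

We write $\C^\pm$ for the open upper and lower half-planes, $\D$ for the unit disc, and $\hC$ for the Riemann sphere. Free convolution is weakly continuous \cite{BV}. For $\lambda=\mu_1\boxplus\mu_2$, the subordination theorem (see \cite{BB}) provides analytic maps $\omega_1,\omega_2\colon\C^+\to\C^+$ such that
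\begin{equation}\label{sub}
G_\lambda=G_{\mu_1}\circ\omega_1=G_{\mu_2}\circ\omega_2,
\qquad
\omega_1(z)+\omega_2(z)=z+\frac1{G_\lambda(z)}.
\end{equation}

We also need the following results of Biane \cite{Bia}. For any $\mu$ and $t>0$, the Cauchy transform of $\mu\boxplus S(0,t)$ extends continuously to $\C^+\cup\R$. Put
\begin{equation}\label{xi}
\xi_R(u):=\int_\R\frac{d\mu(x)}{(u-x)^2+R^2},
\qquad
v(u):=\inf\{R>0:\xi_R(u)\le1/t\}.
\end{equation}
Then the density $p$ of $\mu\boxplus S(0,t)$ satisfies
\begin{equation}\label{biane}
p(\psi(u))=\frac{v(u)}{\pi t},
\qquad
\psi(u):=u+t\int_\R\frac{(u-x)\,d\mu(x)}{(u-x)^2+v(u)^2},
\end{equation}
and $\psi$ is a homeomorphism of $\R$.

\begin{example}\label{ex:exp}
Let $\mu=e^{-x}1_{(0,\infty)}(x)\,dx$ and $t=1$. As $u\to\infty$ we have $0<v(u)\to0$. Splitting the integrals at $|x-u|=1$ gives
\[
1=e^{-u}\Bigl(\frac{\pi}{v(u)}+O(1)\Bigr)+O(u^{-2}),
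\qquad
\psi(u)=u+\frac1u+O(u^{-2}).
\]
Hence $\log p(x)+x=1/x+O(x^{-2})$ as $x\to\infty$. A positive function tending to $0$ cannot be concave on a half-line. Thus $\mu\boxplus S(0,1)$ is not log-concave, although both factors are.
\end{example}

\subsection{Conformally convex distributions}\label{sec:cc}

Point masses are conformally convex, with $\Omega_\mu=\C$. Let $\mu$ be any other conformally convex law, and write $I=[m-2s,m+2s]$ with $s>0$. The formula
\begin{equation}\label{phi}
\varphi(\zeta)=G_\mu\bigl(m+s(\zeta+\zeta^{-1})\bigr),\qquad\zeta\in\D,
\end{equation}
defines a conformal map of $\D$ onto $\Omega_\mu$. It has real Taylor coefficients, $\varphi(0)=0$ and $\varphi'(0)=1/s$.

Conversely, let $\varphi$ be a conformal map onto a convex domain with these three properties. It maps the lower half-disc into $\C^-$. The function $G_\mu$ defined by \eqref{phi} therefore maps $\C^+$ into $\C^-$, is real on $\R\setminus I$, and behaves like $1/z$ at infinity. So it is the Cauchy transform of a conformally convex law.

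By Study's theorem (see \cite{Dur}), $\varphi(r\D)$ is convex for $0<r<1$. Hence
\begin{equation}\label{approx}
\varphi_r(\zeta):=\varphi(r\zeta)/r
\end{equation}
defines a conformally convex law $\mu^{(r)}$ on the same interval, with a bounded domain $\Omega_{\mu^{(r)}}$. The Cauchy transforms converge as $r\to1$, so $\mu^{(r)}\to\mu$ weakly.

\begin{example}
\begin{enumerate}[\rm(1)]
\item For $S(0,t)$, the domain is the disc $|w|<t^{-1/2}$.
\item The uniform law on $[-1,1]$ has $G(z)=\frac12\log\frac{z+1}{z-1}$. Its domain is the strip $|\im w|<\pi/2$.
\item The Marchenko--Pastur law of rate $c\ge1$ has $G^{-1}(w)=1/w+c/(1-w)$. Its domain $\{c|w|^2<|1-w|^2\}$ is a disc or a half-plane.
\item For $0<|\gamma|\le1/2$, the beta density $\frac{\sin\pi\gamma}{\pi\gamma}x^\gamma(1-x)^{-\gamma}$ on $(0,1)$ has
$G(z)=\gamma^{-1}\bigl((\frac{z}{z-1})^\gamma-1\bigr)$. Its domain is a sector of opening $2\pi|\gamma|$.
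\end{enumerate}
\end{example}

\begin{proposition}\label{prop:unimodal}
Every conformally convex distribution is unimodal.
\end{proposition}

\begin{proof}
We may exclude point masses. The density of $\mu^{(r)}$ at $m+2s\cos\theta$ is $\pi^{-1}\im\varphi_r(e^{\ii\theta})$ for $0<\theta<\pi$. The point $\varphi_r(e^{\ii\theta})$ runs once along the upper half of a convex curve, so its imaginary part first increases and then decreases. Thus $\mu^{(r)}$ is unimodal. Weak limits of unimodal laws are unimodal.
\end{proof}

\section{Free convolution of conformally convex distributions}

We will attach to $\mu$ a function $k_\mu\colon\Omega_\mu\to[0,1)$ in such a way that the domain of $\mu_1\boxplus\mu_2$ is $\{k_{\mu_1}+k_{\mu_2}<1\}$. The function $k_\mu$ need not be convex. We therefore use the strictly decreasing function
\begin{equation}\label{tau}
\tau(k):=\frac{1-2k}{2\sqrt{k(1-k)}},\qquad 0<k<1,
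\end{equation}
which satisfies $\tau(1-k)=-\tau(k)$. The condition $k_{\mu_1}+k_{\mu_2}<1$ becomes $\tau(k_{\mu_1})+\tau(k_{\mu_2})>0$. The heart of the proof is that $|w|\,\tau(k_\mu(w))$ is concave.

\subsection{A concavity theorem for Green functions}

Call a smooth function $H$ on an open subset of $\R^4$ \emph{admissible} if $H>0$ and $|x|^2H<1$. For such $H$ we define the smooth function
\begin{equation}\label{Phi}
\Phi[H](x):=\frac{1-2|x|^2H(x)}{2\sqrt{H(x)\,(1-|x|^2H(x))}}.
\end{equation}
It equals $|x|\,\tau(|x|^2H(x))$ for $x\neq0$, and it is positive at $x=0$.

\begin{lemma}\label{lem:pde}
Let $H$ be admissible, $f=\Phi[H]$ and $r=(|x|^2+f^2)^{1/2}$. Then $r>0$ and
\begin{equation}\label{pde}
r^2\Delta f+3\bigl(f\,(1-|\nabla f|^2)-2x\cdot\nabla f\bigr)=-2r^5\Delta H.
\end{equation}
\end{lemma}

\begin{proof}
We have $r^{-2}=4H(1-|x|^2H)$. By continuity it suffices to prove \eqref{pde} for $x\ne0$. Put $\varrho=|x|$, $q=f/\varrho$ and $\sigma=x\cdot\nabla f$. Then
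\[
\varrho^2H=T(q),\qquad T(q):=\frac12\Bigl(1-\frac q{\sqrt{1+q^2}}\Bigr),
\qquad T'(q)=-\frac{\varrho^3}{2r^3},\qquad \frac{T''(q)}{T'(q)}=-\frac{3f\varrho}{r^2}.
\]
Since $\varrho^{-2}$ is harmonic on $\R^4\setminus\{0\}$,
\[
\Delta H=\frac{T'(q)}{\varrho^2}
\Bigl(\Delta q-\frac{4x\cdot\nabla q}{\varrho^2}-\frac{3f\varrho}{r^2}|\nabla q|^2\Bigr).
\]
Using $\Delta\varrho^{-1}=-\varrho^{-3}$, we find
\[
\Delta q-\frac{4x\cdot\nabla q}{\varrho^2}=\frac{\Delta f}{\varrho}+\frac{3(f-2\sigma)}{\varrho^3},
\qquad
|\nabla q|^2=\frac{|\nabla f|^2}{\varrho^2}+\frac{f(f-2\sigma)}{\varrho^4}.
\]
Since $r^2-f^2=\varrho^2$, the bracket in the formula for $\Delta H$ equals
\[
\frac{r^2\Delta f+3(f-2\sigma)-3f|\nabla f|^2}{\varrho r^2}.
\]
This gives \eqref{pde}.
\end{proof}

\begin{theorem}\label{thm:green}
Let $B\subset\R^4$ be a bounded convex open set containing $0$. Let $H$ be admissible and harmonic on $B$, and suppose that $|x|^2H(x)\to1$ as $x\to\partial B$. Then $\Phi[H]$ is concave on $B$.
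\end{theorem}

\begin{remark}
Here $|x|^{-2}-H$ is the Green function of $B$ with pole $0$. Borell \cite{Bor} proved that its power $-1/2$ is convex, but we need a transform with the symmetry of $\tau$. Up to a constant factor, $\tau$ is the quantile function of Student's law with two degrees of freedom. This choice is modelled on the Gaussian quantile function in Ehrhard's inequality \cite{Ehr}. The proof uses the two-point method of Korevaar \cite{Kor}, with unequal displacements as in Kennington \cite{Ken}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:green}]
The function $f=\Phi[H]$ tends to $-\infty$ at $\partial B$. Suppose that it is not concave. Then there are $x_0,y_0\in B$ with
\begin{equation}\label{bad}
f\Bigl(\frac{x_0+y_0}2\Bigr)<\frac{f(x_0)+f(y_0)}2.
\end{equation}

We first construct a comparison function. Fix $M>\sup_B|x|$. For $0<\epsilon<1$, the function
\[
H_\epsilon(x):=(1-\epsilon)H(x)+\epsilon|x|^2/M^4
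\]
is admissible on $B$, and $\Delta H_\epsilon>0$. Fix $\epsilon$ so small that \eqref{bad} still holds with $\Phi[H_\epsilon]$ in place of $f$ on the left side. For $a>1$, the function $a^{-2}H_\epsilon(x/a)$ is admissible on $aB\supset\overline B$ and has positive Laplacian. Its image under $\Phi$ is
\[
g_a(x):=a\,\Phi[H_\epsilon](x/a).
\]
Set
\[
m(a):=\inf_{x,y\in B}\Bigl\{g_a\Bigl(\frac{x+y}2\Bigr)-\frac{f(x)+f(y)}2\Bigr\}.
\]
The map $(a,z)\mapsto g_a(z)$ is continuous on $(1,\infty)\times\overline B$, and $f\to-\infty$ at $\partial B$. Hence $m$ is continuous and the infimum is attained in $B\times B$. By the choice of $\epsilon$, we have $m(a)<0$ for $a$ close to $1$. Since $\Phi[H_\epsilon](0)>0$ and $f$ is bounded above, $m(a)\to\infty$ as $a\to\infty$. So $m(a)=0$ for some $a>1$.

Fix this $a$, write $g=g_a$, let $(x,y)$ be a minimizer, and put $z=(x+y)/2$. Consider the points of $\R^5$
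\[
X=(x,f(x)),\qquad Y=(y,f(y)),\qquad Z=(z,g(z)).
\]
The equality $m(a)=0$ says that $Z=(X+Y)/2$. The first order conditions at the minimum give
\[
\nabla f(x)=\nabla f(y)=\nabla g(z)=:p.
\]
Define a linear functional on $\R^4\times\R$ by $\ell(\eta,c):=c\,(1-|p|^2)-2p\cdot\eta$. Lemma \ref{lem:pde} yields
\begin{equation}\label{three}
|X|^2\Delta f(x)=-3\ell(X),\qquad
|Y|^2\Delta f(y)=-3\ell(Y),\qquad
|Z|^2\Delta g(z)<-3\ell(Z).
\end{equation}

Let $\alpha,\beta\in\R$. Apply the second order condition in the direction $(\alpha e,\beta e)$, and sum over the vectors $e$ of an orthonormal basis of $\R^4$. The result is
\[
(\alpha+\beta)^2\Delta g(z)\ge2\alpha^2\Delta f(x)+2\beta^2\Delta f(y).
\]
Take $\alpha=|X|$ and $\beta=\pm|Y|$. By \eqref{three} and the linearity of $\ell$,
\[
(|X|\pm|Y|)^2\Delta g(z)\ge-6\ell(X)-6\ell(Y)=-12\ell(Z)
\]
for both signs. By the triangle inequality, $4|Z|^2=|X+Y|^2$ lies between $(|X|-|Y|)^2$ and $(|X|+|Y|)^2$. Therefore
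\[
4|Z|^2\Delta g(z)\ge-12\ell(Z),
\]
which contradicts the strict inequality in \eqref{three}.
\end{proof}

\subsection{Concavity of a transform of the R-transform}

Let $\mu$ be conformally convex and not a point mass. Let $K_\mu\colon\Omega_\mu\to\hC\setminus I$ be the inverse of $G_\mu$. The R-transform $R_\mu(w)=K_\mu(w)-1/w$ is holomorphic on $\Omega_\mu$ and real on $\Omega_\mu\cap\R$. For $w=u+\ii v\in\Omega_\mu$, put
\begin{equation}\label{H}
H_\mu(w):=\int_0^1\re R_\mu'(u+\ii\theta v)\,d\theta,
\qquad k_\mu(w):=|w|^2H_\mu(w).
\end{equation}
If $v\ne0$, then $H_\mu(w)=\im R_\mu(w)/v$. Consequently
\begin{equation}\label{imK}
\im K_\mu(w)=(1-k_\mu(w))\im\frac1w,\qquad w\ne0.
\end{equation}

\begin{proposition}\label{prop:concave}
We have $H_\mu>0$ and $k_\mu<1$ on $\Omega_\mu$, and the function
\[
f_\mu:=\frac{1-2k_\mu}{2\sqrt{H_\mu\,(1-k_\mu)}}
\]
is concave on $\Omega_\mu$.
\end{proposition}

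\begin{proof}
We use the classical passage to axially symmetric potentials (see \cite{Wei}). Define
\[
B:=\{(u,y)\in\R\times\R^3:u+\ii|y|\in\Omega_\mu\},\qquad H(u,y):=H_\mu(u+\ii|y|).
\]
The set $B$ is convex because $\Omega_\mu$ is convex and symmetric about $\R$. The function $H$ is smooth because $H_\mu$ is real analytic and even in $v$. With $v=|y|>0$,
\[
\Delta H=\Bigl(\partial_u^2+\partial_v^2+\frac2v\partial_v\Bigr)H_\mu
=\frac1v(\partial_u^2+\partial_v^2)\im R_\mu=0.
\]
So $H$ is harmonic on $B$.

Since $\mu$ is not a point mass, the Cauchy--Schwarz inequality gives $0<\im z<\im(1/G_\mu(z))$ on $\C^+$. By \eqref{imK}, this means that $0<k_\mu<1$ off the real axis. The minimum principle, applied to $H$ on $B$ and to $|x|^{-2}-H$ on $B\setminus\{0\}$, shows that $H$ is admissible on all of $B$. This proves the first assertion.

Now consider the laws $\mu^{(r)}$ of \eqref{approx}. We have
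\[
K_{\mu^{(r)}}=m+s\,(\chi_r+1/\chi_r),\qquad \chi_r(w):=\varphi^{-1}(rw)/r.
\]
This formula extends $R_{\mu^{(r)}}$ holomorphically to $r^{-1}\Omega_\mu$. That domain contains both $\Omega_\mu$ and the closure of $\Omega_{\mu^{(r)}}$. On $\partial\Omega_{\mu^{(r)}}$ we have $|\chi_r|=1$, so $K_{\mu^{(r)}}$ is real there. By \eqref{imK}, $k_{\mu^{(r)}}=1$ at the non-real boundary points, and by continuity at all boundary points. Theorem \ref{thm:green} thus applies to the pair $(B,H)$ built from $\mu^{(r)}$. Restricting to a plane through the axis, we see that $f_{\mu^{(r)}}$ is concave.

Each point of $\Omega_\mu$ lies in $\Omega_{\mu^{(r)}}$ for $r$ close to $1$, and $R_{\mu^{(r)}}\to R_\mu$ locally uniformly. Hence $f_{\mu^{(r)}}\to f_\mu$ pointwise, and $f_\mu$ is concave.
\end{proof}

\subsection{Closure under free convolution}

\begin{lemma}\label{lem:extend}
Let $D\ni0$ be a convex domain symmetric about $\R$. Let $K(w)=1/w+R(w)$, where $R$ is holomorphic on $D$ and real on $D\cap\R$. Suppose that $K$ maps $D\cap\C^-$ bijectively onto $\C^+$, with inverse $G_\lambda$ for a probability measure $\lambda$. Then $\lambda$ is conformally convex and $\Omega_\lambda=D$.
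\end{lemma}

\begin{proof}
By symmetry, $K$ is injective on $D\setminus\R$, and it maps $D\cap\R$ into $\R\cup\{\infty\}$. If $K$ took a value at two points of $D$, then by the open mapping theorem it would take nearby non-real values twice. So $K$ is injective on $D$. Its image is $\hC\setminus I$ for a compact interval $I$, since $K(D\cap\R)$ is an open arc through $\infty$. The inverse of $K$ extends $G_\lambda$ and is real on $\R\setminus I$. Stieltjes inversion gives $\supp\lambda\subset I$.
\end{proof}

We can now prove Theorem \ref{main1}. Convolution with a point mass is a translation, so the following statement suffices.

\begin{theorem}\label{thm:closure}
Let $\mu_1,\mu_2$ be conformally convex and not point masses. Then $\lambda=\mu_1\boxplus\mu_2$ is conformally convex, and
\begin{equation}\label{D}
\Omega_\lambda=\{w\in\Omega_{\mu_1}\cap\Omega_{\mu_2}:f_{\mu_1}(w)+f_{\mu_2}(w)>0\}.
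\end{equation}
\end{theorem}

\begin{proof}
Let $D$ be the right side of \eqref{D}. It is open, symmetric about $\R$, and contains $0$. By Proposition \ref{prop:concave} it is convex. Since $f_{\mu_j}(w)=|w|\,\tau(k_{\mu_j}(w))$ for $w\neq0$, we also have
\[
D=\{w\in\Omega_{\mu_1}\cap\Omega_{\mu_2}:k_{\mu_1}(w)+k_{\mu_2}(w)<1\}.
\]
Define $K(w):=K_{\mu_1}(w)+K_{\mu_2}(w)-1/w$ on $\Omega_{\mu_1}\cap\Omega_{\mu_2}$. By \eqref{imK},
\[
\im K(w)=\bigl(1-k_{\mu_1}(w)-k_{\mu_2}(w)\bigr)\im\frac1w.
\]
Thus a point $w\in\Omega_{\mu_1}\cap\Omega_{\mu_2}\cap\C^-$ belongs to $D$ if and only if $K(w)\in\C^+$.

Let $z\in\C^+$. By \eqref{sub}, the point $G_\lambda(z)$ lies in $\Omega_{\mu_1}\cap\Omega_{\mu_2}\cap\C^-$, and
\[
K(G_\lambda(z))=\omega_1(z)+\omega_2(z)-\frac1{G_\lambda(z)}=z.
\]
Hence $G_\lambda(\C^+)\subset D\cap\C^-$. The map $G_\lambda\circ K$ is holomorphic on the connected set $D\cap\C^-$. It is the identity on the open subset $G_\lambda(\C^+)$, and therefore everywhere. Lemma \ref{lem:extend} completes the proof.
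\end{proof}

The next result shows that the class is large. Its proof follows the superconvergence argument of Bercovici and Voiculescu \cite{BV95}.

\begin{proposition}\label{prop:enter}
If $\mu$ has compact support, then $\mu\boxplus S(0,t)$ and $\mu^{\boxplus n}$ are conformally convex for all sufficiently large $t$ and $n$.
\end{proposition}

\begin{proof}
We may exclude point masses. The class is invariant under affine maps, so let $\lambda$ be either law, normalized to have mean $0$ and variance $1$. Since $R_\mu$ is analytic near $0$, the R-transform $R$ of $\lambda$ is eventually analytic on $|w|<2$ and converges to $w$ uniformly there. The function $k$ defined from $R$ by \eqref{H} then converges to $|w|^2$ in $C^2$ on $|w|\le3/2$. So $D=\{|w|<3/2:k(w)<1\}$ is eventually convex, with $k=1$ on $\partial D$.

By \eqref{imK}, $K=1/w+R$ maps $D\cap\C^-$ properly into $\C^+$, and hence onto $\C^+$. The identity $G_\lambda(K(w))=w$ holds near $0$, and hence on $D\cap\C^-$. Now apply Lemma \ref{lem:extend}.
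\end{proof}

Conformally convex laws have compact support, and our method does not decide the following question.

\begin{problem}
Is the free convolution of two log-concave distributions always unimodal?
\end{problem}

\section{Free convolution of equilibrium measures with convex potentials}\label{sec:potential}

\subsection{A criterion for convexity of the potential}

By a \emph{convex potential} we mean a lower semicontinuous convex function $V\colon\R\to(-\infty,\infty]$ which is finite on some non-empty open interval and tends to $\infty$ at $\pm\infty$. Its equilibrium measure $\mu_V$ is the unique probability measure minimizing
\[
\mathcal I_V(\nu):=\iint\Bigl(\frac{V(x)+V(y)}2-\log|x-y|\Bigr)\,d\nu(x)\,d\nu(y).
\]
It has compact support and no atoms \cite[Theorem I.1.3]{ST}. For example, $V(x)=x^2/(2t)$ gives $S(0,t)$.

For a probability measure $\rho$, let $J_\rho$ be the interior of the convex hull of its support. Given $t\in(0,\infty]$, we say that $\rho$ has property $P(t)$ if
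\begin{equation}\label{P}
\int_\R\Bigl(2\int_\R\phi''(x)\log|x-y|\,dx\Bigr)d\rho(y)\ge\frac1t\int_\R\phi(x)\,dx
\end{equation}
for all non-negative $\phi\in C_c^\infty(J_\rho)$.

\begin{lemma}\label{lem:P}
\begin{enumerate}[\rm(1)]
\item If $\rho_n\to\rho$ weakly, $t_n\to t\in(0,\infty]$, and $\rho_n$ has $P(t_n)$, then $\rho$ has $P(t)$.
\item If $\rho$ has compact support, is not a point mass, and has $P(t)$, then $\rho\in\cL_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inner integral in \eqref{P} is a continuous function of $y$ vanishing at infinity. Each compact subset of $J_\rho$ lies in $J_{\rho_n}$ for large $n$. So \eqref{P} passes to the limit.

(2) Write $J_\rho=(a,b)$ and $U(z)=2\int\log|z-y|\,d\rho(y)$. By \eqref{P}, $U(x)-x^2/(2t)$ agrees almost everywhere on $(a,b)$ with a convex function. The agreement holds everywhere on $(a,b)$, because $U(x+\ii\eta)$ is the Poisson integral of $U|_\R$ and decreases to $U(x)$ as $\eta\downarrow0$. In particular $U$ is convex, and so bounded below, on $(a,b)$. Being upper semicontinuous, it is bounded on $[a,b]$. Hence $\rho$ has finite logarithmic energy and no atoms.

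Let $V=U$ on $(a,b)$, extend it continuously to $[a,b]$, and put $V=\infty$ elsewhere. If $\mathcal I_V(\nu)<\infty$, then $\nu$ has finite energy and is carried by $(a,b)$. Therefore
\[
\mathcal I_V(\nu)-\mathcal I_V(\rho)=-\iint\log|x-y|\,d(\nu-\rho)(x)\,d(\nu-\rho)(y).
\]
This is non-negative by \cite[Lemma I.1.8]{ST}, so $\rho=\mu_V$.
\end{proof}

\begin{remark}
Every conformally convex law other than a point mass belongs to $\cL_\infty$. Indeed, for $\mu^{(r)}$ the derivative of $U$ at $m+2s\cos\theta$ is $2\re\varphi_r(e^{\ii\theta})$, which decreases with $\theta\in(0,\pi)$. So $\mu^{(r)}$ has $P(\infty)$, and Lemma \ref{lem:P} applies.
\end{remark}

\subsection{Limits of log-concave random matrices}

We give the space of Hermitian $N\times N$ matrices the inner product $\Tr(XY)$.

\begin{proposition}\label{prop:matrix}
Let $Z_N$ be random Hermitian matrices with unitarily invariant densities $e^{-NW_N}$, where $W_N(Z)-\Tr Z^2/(2t)$ is convex. If their empirical spectral distributions converge weakly in probability to a probability measure $\rho$, then $\rho$ has $P(t)$.
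\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Put $\lambda=\rho\boxplus S(0,\epsilon)$ and $\kappa=1/(t+\epsilon)$. By Lemma \ref{lem:P}(1), it suffices to show that $\lambda$ has $P(t+\epsilon)$.

Let $A$ be independent of $Z_N$, with density proportional to $e^{-N\Tr A^2/(2\epsilon)}$, and set $Y=Z_N+A$. The spectral distribution of $Y$ converges in probability to $\lambda$ by asymptotic freeness \cite{Voi}. (The usual boundedness assumption is removed by truncation and the rank inequality.) The density $e^{-NW}$ of $Y$ is smooth, positive and unitarily invariant. Moreover $W(Y)-\kappa\Tr Y^2/2$ is convex. This is Pr\'ekopa's theorem \cite{Pre} for $t=\infty$, and its quantitative form \cite[Theorem 4.3]{BL} for $t<\infty$. Differentiating the convolution gives
\begin{equation}\label{score}
\Xi:=\nabla W(Y)=\epsilon^{-1}\E[A\mid Y],
\qquad\text{so that}\qquad
\E\,\frac1N\Tr\Xi^2\le\frac1\epsilon.
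\end{equation}

By unitary invariance, $\Xi$ commutes with $Y$. Almost surely $Y$ has simple eigenvalues $y_1<\dots<y_N$. Let $\theta_1,\dots,\theta_N$ be the eigenvalues of $\Xi$ on the corresponding eigenvectors. Conjugating by a unitary which exchanges the $i$-th and $j$-th eigenvectors produces matrices $Y'$ and $\Xi'=\nabla W(Y')$. Convexity gives $\Tr(\Xi-\Xi')(Y-Y')\ge\kappa\Tr(Y-Y')^2$, which means that
\begin{equation}\label{mono}
\theta_i-\kappa y_i\le\theta_j-\kappa y_j\qquad(i<j).
\end{equation}

For $\phi\in C_c^\infty(\R)$, define
\[
a_N(\phi):=\frac1N\sum_i\phi(y_i),\qquad
b_N(\phi):=\frac1N\sum_i(\theta_i-\kappa y_i)\phi(y_i).
\]
Then $a_N(\phi)\to\int\phi\,d\lambda$ in $L^2$, and $b_N(\phi)$ is bounded in $L^2$ by \eqref{score}. Let $\phi^{[1]}(x,y)=(\phi(x)-\phi(y))/(x-y)$, with value $\phi'(x)$ on the diagonal. The vector field $Y\mapsto\phi(Y)$ has divergence $\sum_{i,j}\phi^{[1]}(y_i,y_j)$. Integration by parts therefore gives
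\[
\E\,\frac1N\sum_i\theta_i\phi(y_i)=\E\,\frac1{N^2}\sum_{i,j}\phi^{[1]}(y_i,y_j)
\longrightarrow\iint\phi^{[1]}\,d\lambda\,d\lambda=2\int\phi\,\re G_\lambda\,d\lambda.
\]
For the last equality, replace $1/(x-y)$ by $\re\frac1{x-y+\ii\eta}$ and let $\eta\downarrow0$, using the continuity of $G_\lambda$ on $\C^+\cup\R$. Thus $\E\,b_N(\phi)\to\int\phi g\,d\lambda$, where $g(x):=2\re G_\lambda(x)-\kappa x$ is continuous.

Suppose that $\phi_1,\phi_2\ge0$ and that $\supp\phi_1$ lies to the left of $\supp\phi_2$. By \eqref{mono}, $b_N(\phi_1)a_N(\phi_2)\le b_N(\phi_2)a_N(\phi_1)$. Taking expectations and limits, we obtain
\[
\int\phi_1g\,d\lambda\int\phi_2\,d\lambda\le\int\phi_2g\,d\lambda\int\phi_1\,d\lambda.
\]
Shrinking the supports of $\phi_1$ and $\phi_2$ shows that $g$ is non-decreasing on $\supp\lambda$. On the closure of a bounded gap of the support, $g$ would be strictly decreasing. So $\supp\lambda$ is an interval. For $0\le\phi\in C_c^\infty(J_\lambda)$, the left side of \eqref{P} with $\lambda$ in place of $\rho$ is then
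\[
-2\int\phi'\,\re G_\lambda\,dx=\kappa\int\phi\,dx-\int\phi'g\,dx\ge\kappa\int\phi\,dx.
\]
This is $P(t+\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\mu=\mu_V$ and $\nu=\mu_{\widetilde V}$. The law $\mu\boxplus\nu$ has compact support and positive variance. By Lemma \ref{lem:P}(2), it suffices to prove that it has $P(s+t)$.

Suppose first that both potentials are finite. Let $X_N$ and $\widetilde X_N$ be independent, with densities proportional to $e^{-N\Tr V(X)}$ and $e^{-N\Tr\widetilde V(X)}$. Their spectral distributions converge to $\mu$ and $\nu$ \cite[Theorem 2.6.1]{AGZ}, so that of $X_N+\widetilde X_N$ converges to $\mu\boxplus\nu$. By Klein's lemma, $X\mapsto\Tr F(X)$ is convex for every convex function $F$. Together with \cite{Pre,BL} as above, this shows that $X_N+\widetilde X_N$ satisfies the hypotheses of Proposition \ref{prop:matrix} with parameter $s+t$.

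In general, $V(x)-x^2/(2s)$ is the supremum of a sequence of affine functions $l_j$. The functions $V_n(x)=x^2/(2s)+\max_{j\le n}l_j(x)$ increase to $V$, and they are finite convex potentials for large $n$. For $n\ge m$,
\[
\mathcal I_{V_m}(\mu_{V_n})\le\mathcal I_{V_n}(\mu_{V_n})\le\mathcal I_{V_n}(\mu_V)\le\mathcal I_V(\mu_V).
\]
The functional $\mathcal I_{V_m}$ has weakly compact sublevel sets. So $(\mu_{V_n})$ is tight, and every limit point $\rho$ satisfies $\mathcal I_{V_m}(\rho)\le\mathcal I_V(\mu_V)$ for all large $m$. Monotone convergence and uniqueness give $\rho=\mu_V$. Approximating $\widetilde V$ in the same way, we get $\mu_{V_n}\boxplus\mu_{\widetilde V_n}\to\mu\boxplus\nu$. Lemma \ref{lem:P}(1) finishes the proof.
\end{proof}

\section{Large time unimodality for free Brownian motion}\label{sec:large}

We use the following consequence of \eqref{biane}, which is \cite[Lemma 3.1]{HU}. If the equation $\xi_R(u)=1/t$ has at most two solutions $u$ for every $R>0$, then $\mu\boxplus S(0,t)$ is unimodal. As in \cite{HU}, we examine $\xi_R'$ far from the origin and $\xi_R''$ near it.

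\begin{proof}[Proof of Theorem \ref{main3}]
A unimodal law has monotone tails, so the condition is necessary. For sufficiency, the semigroup property allows us to assume that $\mu$ itself has monotone tails outside $[-L,L]$. We enlarge $L$ so that $\mu([-L,L])\ge1/2$.

Let $u\ge2L$ and $0<R\le2u$, and consider
\[
-\xi_R'(u)=\int_\R\frac{2(u-x)}{((u-x)^2+R^2)^2}\,d\mu(x).
\]
We split the integral into four parts.
\begin{itemize}
\item The part $x<-L$ is non-negative.
\item On $[-L,L]$ we have $u/2\le u-x\le3u/2$, so this part is at least $1/(80u^3)$.
\item The part $L<x<2u-L$ is non-negative, because the kernel is odd about $u$ and the density is non-increasing.
\item On $x\ge2u-L$ we have $x-u\ge u/2$, so this part is at least $-16\mu([u,\infty))/u^3$.
\end{itemize}
The same estimates apply to the left tail. Hence there is $M\ge2L$ such that
\begin{equation}\label{far}
u\,\xi_R'(u)<0\qquad\text{whenever }|u|\ge\max\{M,R/2\}.
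\end{equation}

Next let $c(y)=1/(1+y^2)$. The function $c''$ is bounded and uniformly continuous, and it is negative on $[-1/2,1/2]$. As $R\to\infty$,
\[
R^4\xi_R''(Ry)=\int_\R c''(y-x/R)\,d\mu(x)\longrightarrow c''(y)
\]
uniformly in $y$. So there is $R_0\ge2M$ such that $\xi_R''<0$ on $[-R/2,R/2]$ for all $R\ge R_0$.

Let $t\ge4R_0^2$. If $R\ge R_0$, this concavity and \eqref{far} show that $\xi_R$ is first strictly increasing and then strictly decreasing. If $R<R_0$, then $\xi_R$ is strictly monotone on each of the half-lines $\pm u\ge R_0/2$ by \eqref{far}. Between them, since $L\le R_0/4$,
\[
\xi_R(u)\ge\frac{1/2}{(3R_0/4)^2+R_0^2}>\frac1{4R_0^2}\ge\frac1t.
\]
In both cases $\xi_R(u)=1/t$ has at most two solutions. Hence $\mu\boxplus S(0,t)$ is unimodal for all $t\ge4R_0^2$.
\end{proof}

\end{document}
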